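\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\orth}[1]{{(\R_{>0})}^{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\vol}{vol}

\title{Logarithmic limit sets and the distance from the amoeba}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Alessandrini's theorem that the logarithmic limit set of a set definable in a polynomially bounded o-minimal structure is a polyhedral complex, of dimension at most that of the set. The proof uses calculus and the basic facts of o-minimality, and it needs no regularity assumption on the structure. The local, non-archimedean and tropical descriptions of the limit set are recovered as consequences.
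\end{abstract}

\section{Introduction}

The logarithmic limit set records the directions in which an amoeba goes to infinity. For a complex algebraic variety it is a rational polyhedral fan, by the work of Bergman \cite{Be71} and of Bieri and Groves \cite{BG84}. The real counterpart is due to Alessandrini \cite[thm.~3.11]{Al13}: if $V\subset\orth{n}$ is semi-algebraic or, more generally, definable in a regular polynomially bounded structure, then its logarithmic limit set $\A_0(V)$ is a polyhedral complex of dimension at most $\dim V$. His proof is an induction based on a local study of $\A_0(V)$. A second approach goes through the model theory of valued fields. It was followed by Allamigeon, Gaubert and Skomra \cite{AGS20} for semi-algebraic sets, and by Baldi and Telek \cite{BT26}, who build on \cite{DL95} and \cite{Dr97}, for polynomially bounded structures.

Here we prove the theorem by studying a single real function, the distance $f$ from $\Log(V)$ in the maximum norm. With this choice of norm, $f$ is definable when read in the original coordinates. The rescaled functions $f(\lambda u)/\lambda$ converge to a homogeneous function $f_0$, whose zero set is $\A_0(V)$. Every value $c$ of a partial derivative of $f_0$ is approximated by the corresponding derivative of $f$ along arbitrarily long segments, and from these segments one can define the power function $r\mapsto r^c$, uniformly in $c$. There are only finitely many such $c$, because otherwise we could differentiate with respect to $c$ and define the logarithm. Euler's identity $f_0(u)=\langle\nabla f_0(u),u\rangle$ now shows that $f_0$ is piecewise linear. The bound on the dimension comes from Fubini's theorem.

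There is no induction on the dimension, no monomial change of coordinates and no extension of the real field. The argument works in every polynomially bounded o-minimal expansion of $\R$, and it shows that the cones of $\A_0(V)$ are defined over the field of exponents.

Section \ref{sec:prelim} fixes the notation and lists the facts used in the proof. Section \ref{sec:poly} contains the whole proof, ending with theorem \ref{thm:main}. In section \ref{sec:descr} we show that $\Log(V)$ is at bounded distance from $\A_0(V)$, and from this we deduce three other descriptions of $\A_0(V)$ given in \cite{Al13}. In section \ref{sec:comp} we compare the proof with the earlier ones and indicate the origin of its ingredients.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $e_1,\dots,e_n$ for the standard basis of $\R^n$ and $\langle\cdot,\cdot\rangle$ for the standard scalar product. Distances are always measured in the norm $|u|=\max_i|u_i|$. The map $\Log:\orth{n}\to\R^n$ takes the natural logarithm of each coordinate, and $\Exp$ is its inverse. Single points are counted as intervals.

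\subsection{Limit sets and distance functions}

For $V\subset\orth{n}$ and $t\in(0,1)$, the \textbf{amoeba} $\A_t(V)$ is the set $\lambda^{-1}\Log(V)$, where $\lambda=-\log t$. The \textbf{logarithmic limit set} $\A_0(V)$ consists of the limits of all convergent sequences $\lambda_k^{-1}\Log(x(k))$ with $x(k)\in V$ and $\lambda_k\to+\infty$. It is closed, and invariant under multiplication by positive numbers.

If $V$ is not empty, its \textbf{distance function} is the $1$-Lipschitz function
$$f_V(u)=d(u,\Log(V)),\qquad u\in\R^n.$$
As $f_V(\lambda u)/\lambda$ is the distance of $u$ from $\lambda^{-1}\Log(V)$, we have
\begin{equation}\label{eq:zero}
u\in\A_0(V)\iff\liminf_{\lambda\to+\infty}\frac{f_V(\lambda u)}{\lambda}=0.
\end{equation}

\subsection{Definable and log-definable sets}

We fix an o-minimal expansion $\mathfrak{R}$ of the real field, and \textbf{definable} will mean definable in $\mathfrak{R}$ with parameters. We assume that $\mathfrak{R}$ is \textbf{polynomially bounded}: for every definable $h:\R\to\R$ there is an $N$ such that $|h(r)|\leq r^N$ for all large $r$. In particular the exponential is not definable, and neither is its inverse $\log:\R_{>0}\to\R$. The \textbf{field of exponents} $\Lambda$ is the subfield of all $c\in\R$ such that $r\mapsto r^c$ is definable on $\R_{>0}$. In the semi-algebraic case $\Lambda=\Q$. In \cite{Al13} the structure is called regular if it stays polynomially bounded when all real power functions are added. We do not assume this.

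We need three standard facts, valid in every o-minimal expansion of the real field (see \cite[chap.~3, 4 and 7]{Dr98}).

\begin{enumerate}
\item[(O1)] A definable function on an open interval is $C^1$ outside a finite set. If it is bounded, it has limits at both ends of the interval, finite or not.
\item[(O2)] For every definable family of subsets of $\R$ there is an $N$ such that each member is a union of at most $N$ intervals.
\item[(O3)] Coordinate projections do not increase the dimension of definable sets. Definable sets are measurable, and a definable subset of $\R^p$ of dimension less than $p$ has measure zero.
\end{enumerate}

(The last two assertions are immediate from cell decomposition.) We also use Rademacher's theorem: a Lipschitz function on $\R^n$ is differentiable almost everywhere.

A set $X\subset\R^n$ is \textbf{log-definable} if $\Exp(X)$ is definable, and a map is log-definable if its graph is. For $f:\R^n\to\R$, this means that $\exp\circ f\circ\Log$ is definable. Order and addition are log-definable, and first order constructions preserve log-definability. As $\log$ is an increasing bijection, (O2) also holds for log-definable families.

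If $V\subset\orth{n}$ is definable and not empty, then $f_V$ is log-definable, because
$$\exp f_V(\Log x)=\inf_{y\in V}\ \max_i\ \max\left(\frac{x_i}{y_i},\frac{y_i}{x_i}\right).$$

\section{Limit sets of definable sets}\label{sec:poly}

\subsection{Some properties of Lipschitz functions}

In this subsection $f:\R^n\to\R$ is a Lipschitz and log-definable function, and $F=\exp\circ f\circ\Log$.

\begin{lemma}\label{lem:limit}
As $\lambda\to+\infty$, the functions $f(\lambda u)/\lambda$ converge uniformly on compact sets to a Lipschitz function $f_0$, and $f_0(\mu u)=\mu f_0(u)$ for all $\mu>0$.
\end{lemma}

\begin{proof}
Let $u\in\Q^n$. The function $h(r)=F(r^{u_1},\dots,r^{u_n})$ is definable, and $f(\lambda u)=\log h(e^\lambda)$. For large $\lambda$, the derivative of $f(\lambda u)$ with respect to $\lambda$ is the value of $rh'(r)/h(r)$ at $r=e^\lambda$. This function of $r$ is definable, and it is bounded because $f$ is Lipschitz. By (O1) it has a limit at infinity, and $f(\lambda u)/\lambda$ has the same limit.

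The functions $u\mapsto f(\lambda u)/\lambda$ have a common Lipschitz constant, so their convergence on $\Q^n$ implies uniform convergence on compact sets to a Lipschitz function. Homogeneity follows by replacing $\lambda$ with $\lambda\mu$.
\end{proof}

Fix an index $i$, and denote by $D_i$ the right partial derivative in the $i$-th variable. The function $F$ is locally Lipschitz, so (O1), applied to its difference quotients, shows that $D_iF$ exists everywhere. Hence $D_if$ exists everywhere too, and the function
$$G(x)=(D_if)(\Log x)=\frac{x_i\,D_iF(x)}{F(x)}$$
is definable. On every line parallel to $e_i$ the Lipschitz function $f$ is the integral of $D_if$.

We say that $c\in\R$ is a \textbf{slope} of $f$ in the direction $e_i$ if, for every $\eps>0$, the set
$$U(c,\eps)=\{u\in\R^n \ |\ |D_if(u)-c|<\eps\}$$
contains arbitrarily long segments parallel to $e_i$. We denote the set of these slopes by $S_i$.

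\begin{lemma}\label{lem:finite}
The set $S_i$ is a finite subset of $\Lambda$.
\end{lemma}

\begin{proof}
For $x\in\orth{n}$ and $r\geq1$, let $r*x$ be the point obtained by multiplying the $i$-th coordinate of $x$ by $r$. The definable condition
$$\phi(c,\eps,r,x):\qquad\forall\rho\in[1,r]:\ |G(\rho*x)-c|<\eps$$
says that the segment from $\Log x$ to $\Log x+(\log r)e_i$ lies in $U(c,\eps)$. Hence $S_i$ is definable, by the formula $\forall\eps>0\ \forall r\geq1\ \exists x:\phi(c,\eps,r,x)$.

When $\phi(c,\eps,r,x)$ holds, integration along the segment gives
$$r^{c-\eps}\leq\frac{F(r*x)}{F(x)}\leq r^{c+\eps}.$$
Both bounds tend to $r^c$ as $\eps\to0$. Therefore, for $c\in S_i$ and $r\geq1$,
$$y=r^c\iff\forall\eps>0\ \exists x:\ \phi(c,\eps,r,x)\ \wedge\ \left|\frac{F(r*x)}{F(x)}-y\right|<\eps.$$
So the function $(c,r)\mapsto r^c$ is definable on $S_i\times[1,+\infty)$ and, by taking reciprocals, on $S_i\times\R_{>0}$. In particular $S_i\subset\Lambda$.

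If $S_i$ were infinite, by o-minimality it would have an interior point $c_0$. Then
$$r\longmapsto r^{-c_0}\left.\frac{\partial r^c}{\partial c}\right|_{c=c_0}=\log r$$
would be definable on $\R_{>0}$, contradicting polynomial boundedness.
\end{proof}

\begin{lemma}\label{lem:slope}
If the derivative $c=D_if_0(u)$ exists at a point $u$, then $c\in S_i$.
\end{lemma}

\begin{proof}
Suppose not. Then there are $\eps>0$ and $L$ such that all segments parallel to $e_i$ in $U(c,\eps)$ have length at most $L$. For positive integers $k$ and for $s\in[0,1]$, put
$$g_k(s)=\frac{f(k(u+se_i))}{k}-cs,\qquad g(s)=f_0(u+se_i)-cs.$$
Then $g_k\to g$ uniformly. Denoting right derivatives by a prime, we have $g'(0)=0$ and $g_k'(s)=D_if(k(u+se_i))-c$.

As $G$ is definable, (O2) gives an $N$, independent of $k$, and subdivisions $0=s_{k,0}\leq\dots\leq s_{k,N}=1$ such that on each interval $(s_{k,j-1},s_{k,j})$ one of the conditions
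$$g_k'\geq\eps,\qquad g_k'\leq-\eps,\qquad|g_k'|<\eps$$
holds throughout. After passing to a subsequence, each $s_{k,j}$ converges to a number $s_j$, and the condition holding on the $j$-th interval does not depend on $k$.

Let $j$ be the first index with $s_j>0$, so that $s_{k,j-1}\to0$. An interval satisfying the third condition has length at most $L/k$, hence the $j$-th interval satisfies one of the first two. For $0<s<s_j$ and large $k$ this gives
$$|g_k(s)-g_k(s_{k,j-1})|\geq\eps\,(s-s_{k,j-1}).$$
In the limit $|g(s)-g(0)|\geq\eps s$ for all $s\in(0,s_j)$, contradicting $g'(0)=0$.
\end{proof}

Let $S=S_1\times\dots\times S_n$, a finite subset of $\Lambda^n$. Consider the coordinate hyperplanes together with the hyperplanes $\langle c-c',u\rangle=0$, for distinct $c,c'\in S$. The connected components of the complement of their union are the \textbf{chambers}. The closed chambers and their faces form a finite polyhedral fan $\Sigma$ covering $\R^n$.

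\begin{proposition}\label{prop:linear}
On every closed chamber, $f_0$ coincides with $\langle c,\cdot\rangle$ for some $c\in S$.
\end{proposition}

\begin{proof}
If $f_0$ is differentiable at $u$, then $\nabla f_0(u)\in S$ by lemma \ref{lem:slope}. Differentiating $f_0(\mu u)=\mu f_0(u)$ at $\mu=1$, we get $f_0(u)=\langle\nabla f_0(u),u\rangle$. By Rademacher's theorem, the finitely many closed sets
$$Z_c=\{u\in\R^n\ |\ f_0(u)=\langle c,u\rangle\},\qquad c\in S,$$
have a dense union, so they cover $\R^n$. Their intersections with a chamber are pairwise disjoint. Being connected, the chamber lies in a single $Z_c$, and so does its closure.
\end{proof}

\subsection{Polyhedral structure and dimension}

\begin{lemma}\label{lem:null}
If $W\subset\orth{p}$ is definable and $\dim W<p$, then $\A_0(W)$ has measure zero.
\end{lemma}

\begin{proof}
We can assume $W\neq\emptyset$. Given $r>0$, we thicken $\Log(W)$ in one direction at a time:
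$$Y_0=\Log(W),\qquad Y_j=Y_{j-1}+[-r,r]\,e_j\quad(j=1,\dots,p).$$
These sets form log-definable families in the parameter $r$. By (O2) there is an $N$, independent of $r$ and $j$, such that every line parallel to $e_j$ meets $Y_{j-1}$ in at most $N$ intervals. Such a line meets $Y_j\setminus Y_{j-1}$ in a set of length at most $2Nr$. By (O3) the set $Y_0$ has measure zero, hence Fubini's theorem gives
$$\vol\left(Y_p\cap[-\lambda,\lambda]^p\right)\leq p\cdot2Nr\,(2\lambda)^{p-1}\qquad\text{for all }\lambda>0.$$

Let $B=\A_0(W)\cap[-1,1]^p$ and let $\eps>0$. By \eqref{eq:zero} and lemma \ref{lem:limit}, $f_W(\lambda u)/\lambda$ tends to zero uniformly on $B$. So for large $\lambda$ we have $f_W<\eps\lambda$ on $\lambda B$, and with $r=\eps\lambda$ we get $\lambda B\subset Y_p\cap[-\lambda,\lambda]^p$. Dividing the estimate by $\lambda^p$ we find $\vol(B)\leq2^ppN\eps$. Thus $B$ has measure zero, and so has the cone $\A_0(W)$.
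\end{proof}

\begin{theorem}\label{thm:main}
Let $V\subset\orth{n}$ be definable in a polynomially bounded o-minimal expansion of the real field, with field of exponents $\Lambda$. Then $\A_0(V)$ is the support of a finite polyhedral fan, whose cones are defined by linear inequalities with coefficients in $\Lambda$, and
$$\dim\A_0(V)\leq\dim V.$$
\end{theorem}

\begin{proof}
If $V$ is empty, so is $\A_0(V)$. Otherwise let $f=f_V$. By \eqref{eq:zero}, $\A_0(V)$ is the zero set of $f_0$. By proposition \ref{prop:linear}, the restriction of $f_0$ to a closed chamber is linear. It is also non-negative, so it vanishes exactly on a face. Hence $\A_0(V)$ is the support of a subfan of $\Sigma$.

Suppose that this subfan has a cone $\sigma$ of dimension $p>\dim V$. Choose a coordinate projection $\pi:\R^n\to\R^p$ that is injective on the linear span of $\sigma$. As $\pi$ is linear and commutes with $\Log$, we have $\pi(\sigma)\subset\A_0(\pi(V))$. But $\pi(\sigma)$ has positive measure, while $\dim\pi(V)<p$ by (O3). This contradicts lemma \ref{lem:null}.
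\end{proof}

Polynomial boundedness was used only in the last sentence of the proof of lemma \ref{lem:finite}. It cannot be omitted: if $C\subset\R^3$ is a closed circular cone, then $V=\Exp(C)$ is definable in the real exponential field, and $\A_0(V)=C$.

\section{Other descriptions of the limit set}\label{sec:descr}

The results of this section are consequences of theorem \ref{thm:main}. Let $V\subset\orth{n}$ be definable and not empty, and put $A=\A_0(V)$ and $E=\Exp(A)$. By the theorem there are finitely many vectors $a_{ij}\in\Lambda^n$ such that
\begin{equation}\label{eq:cones}
A=\bigcup_i\bigcap_j\{u\ |\ \langle a_{ij},u\rangle\leq0\},\qquad E=\bigcup_i\bigcap_j\{x\ |\ x^{a_{ij}}\leq1\},
\end{equation}
where $x^a=x_1^{a_1}\cdots x_n^{a_n}$. In particular $E$ is definable.

\subsection{Metric and local description}

Two more standard results are needed here. The first is definable choice: a definable family of non-empty sets has a definable section \cite[chap.~6]{Dr98}. The second is Miller's theorem \cite{Mi94a}: by polynomial boundedness, every definable function $\R_{>0}\to\R_{>0}$ is asymptotic at infinity to $br^c$, for some $b>0$ and $c\in\Lambda$.

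\begin{proposition}\label{prop:bounded}
There is a constant $C$ such that each of the sets $\Log(V)$ and $A$ lies in the $C$-neighborhood of the other.
\end{proposition}

\begin{proof}
Let $f=f_V$. We first check that $f_0=d(\cdot,A)$. The function $f_0$ is $1$-Lipschitz and vanishes on $A$, so $f_0\leq d(\cdot,A)$. Conversely, given $u$, choose for each $k$ a point of $k^{-1}\Log(V)$ within distance $(f(ku)+1)/k$ of $u$. These points accumulate at a point of $A$ within distance $f_0(u)$ of $u$.

Thus $f_0=f_E$, and we have to show that $h=|f-f_0|$ is bounded. This function is Lipschitz and log-definable, and $h(\lambda u)=o(\lambda)$ for every $u$. If it is unbounded, definable choice gives a log-definable map $\gamma:\R\to\R^n$ with $h(\gamma(\lambda))\geq\lambda$. By Miller's theorem $\gamma(\lambda)=\lambda u+O(1)$ for some $u$, as $\lambda\to+\infty$. Then $h(\lambda u)\geq\lambda-O(1)$, a contradiction.
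\end{proof}

The next statement is the local description \cite[thm.~3.10]{Al13}, written in the coordinates used there.

\begin{corollary}\label{cor:local}
Suppose that $(0,\dots,0,-1)\in A$. Let $H=\{u\in\R^{n-1}\ |\ (u,-1)\in A\}$, and let $W$ be the set of all $x\in\orth{n-1}$ such that $(x,0)$ is in the closure of $V$ in $\R^n$. Then $H$ and $\A_0(W)$ coincide near $0$.
\end{corollary}

\begin{proof}
The set $H$ is a finite union of closed polyhedra, so near $0$ it coincides with a closed cone $T$. The slice of $A$ at height $-\lambda$ is $\lambda H$, which coincides with $T$ on any given bounded set once $\lambda$ is large. The points of $\Log(W)$ are the limits of sequences $u(k)$ with $(u(k),-\lambda_k)\in\Log(V)$ and $\lambda_k\to+\infty$. By proposition \ref{prop:bounded}, every such limit is within distance $C$ of $T$. By the same proposition and compactness, every point of $T$ is within distance $C$ of such a limit. Hence $\A_0(W)=T$.
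\end{proof}

\subsection{Non-archimedean description}

Let $\F$ be an elementary extension of $\mathfrak{R}$, with a non-trivial valuation $v:\F^*\to\R$ whose valuation ring is the convex hull of $\R$. Let $\Gamma$ be the value group. For $x\in{(\F_{>0})}^n$ we put $\Log(x)=(-v(x_1),\dots,-v(x_n))$, and a bar denotes the extension of a definable set to $\F$.

One example is the Hardy field of $\mathfrak{R}$, where $\Gamma=\Lambda$. In the semi-algebraic case, $\F$ can be any real closed extension of $\R$ with such a valuation. The following theorem therefore contains \cite[thm.~4.2 and cor.~4.6]{Al13}.

\begin{theorem}
We have $\Log(\overline{V})=A\cap\Gamma^n$, and this set is dense in $A$.
\end{theorem}

\begin{proof}
By proposition \ref{prop:bounded} there is a real number $K>0$ such that, for every point $x$ of one of the sets $V$ and $E$, the other set has a point $y$ with $K^{-1}\leq x_i/y_i\leq K$ for all $i$. This statement is first order, so it holds in $\F$. Hence $\Log(\overline{V})=\Log(\overline{E})$.

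The power functions make the multiplicative group $\F_{>0}$ a vector space over $\Lambda$. The map $-v:\F_{>0}\to\R$ is non-decreasing. It is $\Lambda$-linear, because $x^c$ lies between $x^q$ and $x^{q'}$ for all rationals $q<c<q'$. By \eqref{eq:cones} it follows that $\Log(\overline{E})\subset A\cap\Gamma^n$. For the other inclusion, choose a $\Lambda$-linear section $\tau:\Gamma\to\F_{>0}$ of $-v$. We have $\tau(s)\leq1$ whenever $s\leq0$. So, if $u\in A\cap\Gamma^n$, the point $(\tau(u_1),\dots,\tau(u_n))$ lies in $\overline{E}$, and its image is $u$.

Finally, $A\cap\Lambda^n$ is dense in $A$ because the cones are defined over $\Lambda$. Multiplying this set by a positive element of $\Gamma$, we get a dense subset of $A$ contained in $\Gamma^n$.
\end{proof}

\subsection{Tropical description}

Consider formulae built with $\wedge$ and $\vee$ from inequalities $P\leq Q$, where $P$ and $Q$ are non-zero polynomials with positive coefficients. The \textbf{dequantization} $\psi_0$ of such a formula $\psi$ is obtained by replacing each polynomial $P$ with $P_0(u)=\max_\omega\langle\omega,u\rangle$, where $\omega$ runs over the exponents occurring in $P$. The next result is a form of \cite[cor.~6.7]{Al13}; see also \cite{JSY22}.

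\begin{corollary}
If $V$ is semi-algebraic and closed in $\orth{n}$, there is a formula of this kind that defines $V$ in $\orth{n}$ and whose dequantization defines $A$.
\end{corollary}

\begin{proof}
A closed semi-algebraic subset of $\R^n$ is a finite union of sets given by finitely many non-strict polynomial inequalities \cite[thm.~2.7.2]{BCR98}. Applying this to the closure of $V$, we get a formula $\psi$ of the above kind defining $V$. For each polynomial $P$ in $\psi$, the difference $\log P(\Exp u)-P_0(u)$ is bounded. By rescaling and passing to the limit, every point of $A$ satisfies $\psi_0$.

As $\Lambda=\Q$, we can take $a_{ij}\in\Z^n$ in \eqref{eq:cones}. By proposition \ref{prop:bounded}, for large $K$ every point of $V$ satisfies $\theta=\bigvee_i\bigwedge_j\,(x^{a_{ij}}\leq K)$. After clearing denominators $\theta$ is of the required kind, and $\theta_0$ defines $A$. So $\psi\wedge\theta$ has both properties.
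\end{proof}

\section{Comparison with other proofs}\label{sec:comp}

The proof in \cite{Al13} first establishes the local description of corollary \ref{cor:local}. This is done with the \L{}ojasiewicz inequality, exponential cones inside cells, and sequences converging along flags. The theorem then follows by induction on $n$. Arbitrary directions are moved to $(0,\dots,0,-1)$ by monomial maps with real exponents, which is the reason for the regularity hypothesis. None of these steps occurs in section \ref{sec:poly}. Irrational directions are handled by the Lipschitz property in lemma \ref{lem:limit}, and a single hyperplane arrangement describes the whole limit set.

The approach through valued fields shows that the image of a definable set under the valuation is semi-linear. In \cite{AGS20} this is derived, for semi-algebraic sets, from Denef--Pas quantifier elimination. For polynomially bounded structures it rests on the theory of $T$-convex valuation rings and their value groups \cite{DL95,Dr97}; see \cite{BT26}. One must then identify the closure of the image with the limit of the amoebas. These methods also apply to sets defined with non-archimedean parameters, which we have not considered. They do not require regularity, and they also yield coefficients in $\Lambda$, so what is new in theorem \ref{thm:main} is its proof. For real sets, lemmas \ref{lem:finite} and \ref{lem:slope}, together with Euler's identity, take the place of this theory.

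Several ingredients are borrowed. The limit $f_0$ is the dequantization transform of $F$, in the sense of Litvinov and Shpiz \cite{LS05}. The last step of lemma \ref{lem:finite}, that an infinite definable family of power functions would define the logarithm, is the standard argument behind Miller's result that a definable family of functions has finitely many growth exponents \cite{Mi94b}. We apply it to slopes along long finite segments instead of exponents at infinity. The connectedness argument in proposition \ref{prop:linear} is the usual one for continuous selections of linear functions. The volume estimate in lemma \ref{lem:null} is an elementary case of the bounds by Vitushkin variations described in \cite{YC04}. The use of a definable curve in proposition \ref{prop:bounded} is standard too, and Baldi and Kummer \cite{BK26} argue in this way to characterize the monomials that are bounded on a semi-algebraic set.

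\end{document}
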